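\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ex}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\title{\sf Charge order without superconductivity in the Holstein model\\ at all couplings and phonon frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

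\begin{document}
\maketitle

\begin{abstract}
We study the particle--hole symmetric Holstein model with quantum phonons on a connected periodic bipartite lattice. No parameter is assumed to be small or large. If the two sublattices have different densities, as on the Lieb lattice, we prove that every pure ground state is a charge density wave, whose electron density takes one of two values fixed by the geometry. On every lattice of our class, including $\Z^d$, we prove that no periodic equilibrium state is superconducting or magnetic, at any temperature. Both statements fail for the attractive Hubbard model, which is the limit of infinite phonon frequency. The proof shows that retarded phonon exchange makes spin reflection positivity stable under weak local perturbations of either sign.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

In the Holstein model, electrons hop on a lattice and couple to one oscillator at each site. At the particle--hole symmetric point, the Hamiltonian on a finite set $\La$ is
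\begin{equation}\label{Hol}
H_\La^{\rm Hol}=-\sum_{x,y\in\La}\sum_{\sigma=\up,\down}t_{xy}c_{x\sigma}^*c_{y\sigma}
+g\sum_{x\in\La}(n_x-1)(b_x+b_x^*)+\omega_0\sum_{x\in\La}b_x^*b_x .
\end{equation}
Here $c_{x\sigma}$ and $b_x$ annihilate an electron and a phonon, and $n_x=n_{x\up}+n_{x\down}$ counts the electrons at $x$.

The attraction mediated by the phonons can lead to a charge density wave or to a superconductor, and a basic question is which of the two occurs. The competition is close. As $\omega_0\to\infty$ with $g^2/\omega_0$ fixed, \eqref{Hol} turns into the attractive Hubbard model, where on a bipartite lattice a symmetry rotates one order into the other \cite{YZ}. For finite $\omega_0$ the question has been debated numerically. Variational studies of the square lattice find a superconducting or paramagnetic region at weak coupling \cite{OI,KTSB}, whereas quantum Monte Carlo data favour charge order \cite{HB}. Charge order has also been observed in simulations of the Lieb lattice \cite{FS}.

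The known proofs of charge order need an extreme regime or an additional term in the Hamiltonian. Lebowitz and Macris \cite{LM}, building on Kennedy and Lieb \cite{KL}, treated classical phonons. Macris and Piguet \cite{MP} treated quantum phonons at strong coupling, for a specially chosen phonon dispersion and reflection positive hopping. Miyao \cite{M23} applied Pirogov--Sinai theory to the Holstein--Hubbard model with small hopping and large $\omega_0$. He showed that phonons enlarge the region in which a charge density wave is stable. The order in that work comes from a nearest-neighbour repulsion $W>0$, and his theorem does not apply when $W=0$.

Results without such restrictions have come from spin reflection positivity \cite{Lieb}. Freericks and Lieb \cite{FL} proved that the ground state of \eqref{Hol} with an even number of electrons is a spin singlet. Miyao \cite{M18} proved ferrimagnetism on lattices with unequal sublattices when an on-site repulsion outweighs the phonons. A recent Lee--Yang theorem \cite{RMZT} excludes phase transitions for a class of purely fermionic models in a nonzero field. None of these results decides between charge order and pairing.

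\subsection{Overview of results}

The $d$-dimensional Lieb lattice is $\Z^d$ with one extra site on each edge. The following is a special case of our main result, Theorem \ref{Main}. Pure equilibrium states are defined in Subsection \ref{SecEq}; every periodic equilibrium state is a mixture of them.

\begin{Thm}\label{Brief}
Consider \eqref{Hol} with nearest-neighbour hopping $t\ne0$, any $g\neq0$ and any $\omega_0>0$.
\begin{itemize}
\item[\rm(i)] On the Lieb lattice with $d\ge2$, every pure ground state is a charge density wave. Its electron density is $2d/(d+1)$ or $2/(d+1)$, and its staggered density has modulus at least $(d-1)/(d+1)$.
\item[\rm(ii)] On $\Z^d$ and on the Lieb lattice, for every $d\ge1$ and every temperature including zero, every pure equilibrium state is invariant under gauge transformations, spin rotations and time reversal. In particular, there is no superconducting order of any pairing symmetry.
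\end{itemize}
\end{Thm}

To our knowledge, (i) is the first proof that quantum phonons by themselves produce charge order at all values of the hopping, the coupling and the frequency. It holds on every connected periodic bipartite lattice with unequal sublattices, for instance on $\Z^d$, $d\ge2$, with an arbitrarily dilute periodic array of vacancies.

Such lattices have a flat band at zero energy. When this band is partly filled, the attractive Hubbard model has superconducting ground states \cite{SQ}. Our theorem shows that any finite phonon frequency destroys this superconductivity and replaces it by coexistence of two charge-ordered phases. Part (ii) excludes the superconducting alternative in the debate on the square lattice.

Three limitations should be stated. On $\Z^d$ itself we exclude superconductivity and magnetism, but we do not prove that charge order occurs. We do not prove that the order in (i) persists at positive temperature. We allow the Hubbard terms of \cite{M23} only for $U\le0$ and $W\ge0$, so our theorem does not contain the one proved there.

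\subsection{Organization}

Section \ref{Sec2} contains the setting and the main theorem. Section \ref{Sec3} gives a positive expansion of the partition function. Section \ref{Sec4} proves the central estimate, and Section \ref{Sec5} deduces the theorem. Appendix \ref{App} collects the facts we use about the phonon field.

\section{Basic setup and main theorem}\label{Sec2}

\subsection{Definition of the model}

Let $d\ge1$ and let $\Gamma=\Z^d\times\mathsf C$, where $\mathsf C$ is a finite set. The sets $\{z\}\times\mathsf C$ are called cells. A \emph{cube} is the union of the cells over a cube of $\Z^d$. We fix a translation invariant partition $\Gamma=\Gamma_+\sqcup\Gamma_-$ and put $(-1)^x=\pm1$ for $x\in\Gamma_\pm$. The \emph{imbalance} $\kappa$ is the average of $(-1)^x$ over a cell. We label the sublattices so that $\kappa\ge0$.

The hopping matrix $(t_{xy})$ is real, symmetric, translation invariant and of finite range. Sites $x,y$ are neighbours, and $\{x,y\}$ is an edge, if $t_{xy}\neq0$. For a cube $\La$ we set
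\begin{equation}\label{Ham}
H_\La=H^{\rm Hol}_\La+U\sum_{x\in\La}(n_{x\up}-\tfrac12)(n_{x\down}-\tfrac12)
+W\sum_{\text{edges }\{x,y\}\subset\La}(n_x-1)(n_y-1).
\end{equation}
We make two assumptions.
\begin{description}
\item[(A.1)] Every edge joins $\Gamma_+$ to $\Gamma_-$, and the resulting graph is connected.
\item[(A.2)] $g\ne0$, $\omega_0>0$, $U\le0$ and $W\ge0$.
\end{description}
The case of main interest is $U=W=0$.

The Hamiltonian is invariant under the group $\mathrm U(2)$ of gauge transformations and spin rotations, under time reversal, and under the particle--hole transformation
\begin{equation}\label{PH}
c_{x\sigma}\mapsto(-1)^xc_{x\sigma}^*,\qquad b_x\mapsto-b_x .
\end{equation}
The last symmetry reverses the sign of the local order parameter
\[
\eta_x=(-1)^x(n_x-1).
\]

\subsection{Equilibrium states}\label{SecEq}

Let $\mathfrak A$ be the algebra of even polynomials in the electron operators. A state $\av{\cdot}$ is a consistent family of density matrices $\rho_\La$ for the electrons and phonons in $\La$, which commute with the fermion parity and have finite expected phonon number. It is \emph{periodic} if it is invariant under $p\Z^d$ for some integer $p\ge1$.

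Put $Z_\beta=\Tr\ex^{-\beta H_\La}$ and $f_\beta(\La)=-\beta^{-1}\log Z_\beta$, and let $f_\infty(\La)$ be the ground state energy of $H_\La$. A periodic state is an \emph{equilibrium state} at inverse temperature $\beta\in(0,\infty]$ if, along growing cubes,
\begin{equation}\label{Eq}
\av{H_\La}+\beta^{-1}\Tr\rho_\La\log\rho_\La=f_\beta(\La)+o(|\La|).
\end{equation}
For $\beta=\infty$ the entropy term is omitted, and we speak of a \emph{ground state}.

For $O\in\mathfrak A$, let $O_\La$ be the average of those translates of $O$ by $p\Z^d$ which are supported in $\La$. The state is \emph{pure} (that is, ergodic) if
\begin{equation}\label{Pure}
\big\langle(O_\La-\av O)^*(O_\La-\av O)\big\rangle\longrightarrow0\qquad\text{for all }O\in\mathfrak A .
\end{equation}
The density and the staggered density of a periodic state are
\[
\varrho=\lim_\La\frac1{|\La|}\sum_{x\in\La}\av{n_x},\qquad
\Delta=\lim_\La\frac1{|\La|}\sum_{x\in\La}\av{\eta_x}.
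\]

This is the usual variational notion of equilibrium \cite{BR,AM}. It includes the translation-averaged limits of Gibbs states, also those taken with boundary terms or with a vanishing symmetry-breaking field. The free energy density is affine, so the ergodic decomposition writes each periodic equilibrium state as an average of pure ones. We use these standard facts only to interpret the theorem. Its proof uses only \eqref{Eq}, \eqref{Pure} and periodicity.

\subsection{Main theorem}

\begin{Thm}\label{Main}
Assume {\rm(A.1)} and {\rm(A.2)}, and let $\av\cdot$ be a pure equilibrium state at inverse temperature $\beta\in(0,\infty]$.
\begin{itemize}
\item[\rm(i)] On $\mathfrak A$, the state is invariant under $\mathrm U(2)$ and under time reversal.
\item[\rm(ii)] $\av{\eta_x}\av{\eta_y}\ge0$ for all $x,y\in\Gamma$.
\item[\rm(iii)] If $\beta=\infty$, then $\varrho=1+\kappa$ or $\varrho=1-\kappa$. If moreover $\kappa>0$ and $\varrho=1\pm\kappa$, then $\pm\av{\eta_x}\ge0$ for all $x$, and $\pm\Delta\ge\kappa$.
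\end{itemize}
\end{Thm}

\begin{Rem}
Suppose that $O\in\mathfrak A$ changes the electron number by a fixed nonzero amount. Then (i) and \eqref{Pure} give $\av{O_\La^*O_\La}\to0$, so there is no off-diagonal long-range order. Likewise there is no magnetic order, and there are no spontaneous currents. By (ii), a modulation of the density can only have the sign pattern of the two sublattices.
\end{Rem}

\begin{Rem}
For $\kappa>0$, part (iii) says that \emph{every} pure ground state breaks the symmetry \eqref{PH}. Both signs occur, since \eqref{PH} exchanges them. By Proposition \ref{Finite} and convexity, the ground state energy per site at fixed density is constant on $[1-\kappa,1+\kappa]$. Hence periodic limits of canonical ground states at these densities, half filling included, are mixtures of the charge-ordered phases.
\end{Rem}

\begin{Rem}
The hypothesis $g\neq0$ cannot be dropped. For $g=W=0$ and $\kappa>0$, Proposition \ref{Finite} still gives a ground state with $\varrho\neq1$. The rotations of \cite{YZ} turn it into ground states of intermediate density with a nonzero pair amplitude, contrary to (i) and (iii).
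\end{Rem}

\subsection{Examples}

The lattice $\Z^d$, with cells of side two, has $\kappa=0$, and so does the honeycomb lattice. The Lieb lattice has $\kappa=(d-1)/(d+1)$, so Theorem \ref{Brief} follows from Theorem \ref{Main}. For $d=2$, in a pure ground state of density $4/3$, the edge sites carry on average at least $3/2$ electrons and each vertex carries at most one. The dice lattice has $\kappa=1/3$. Removing the sites of $2m\Z^d$ from $\Z^d$, with $d\ge2$ and $m\ge1$, gives $\kappa=((2m)^d-1)^{-1}$.

\section{A positive expansion of the partition function}\label{Sec3}

\subsection{The strategy of the proof}

The proof has three steps.
\begin{description}
\item[(S.1)] After a rotation, the partition function has an expansion with nonnegative terms.
\item[(S.2)] A weak local perturbation of the wrong sign, if it is even in a suitable sense, is dominated by terms already present in this expansion. In these terms a phonon is emitted and reabsorbed at one site at slightly different times. Because electrons hop in between, products of such terms can imitate any even local operator.
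\item[(S.3)] The perturbed model therefore keeps the consequences of positivity, to first order in the perturbation. By the variational principle, these pass to every equilibrium state of the unperturbed model.
\end{description}

Step (S.1) uses Lieb's representation of vectors by matrices, and his device of testing a positive matrix against the identity \cite{Lieb}. For earlier uses with phonons see \cite{FL,M18}. The version used here, in which $\eta_x$ preserves positivity, is a form of Majorana reflection positivity \cite{WHXX,WWLZX}. Step (S.3) is in the spirit of the study of periodic Gibbs states of classical ferromagnets \cite{Leb,MMP}. The new ingredient is (S.2). It is here that the retardation of the interaction is used.

\subsection{Matrix representation}

Let $P_x^*=c_{x\up}^*c_{x\down}^*$, and let $K$ be the hopping term of \eqref{Hol}. By (A.1), the operator $\sum_x(-1)^xP_x^*$ commutes with $K$. Hence so does
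\[
\mathcal U=\exp\Big[-\frac\pi4\sum_{x\in\La}(-1)^x(P_x^*-P_x)\Big].
\]
A computation on one site gives $\mathcal U\eta_x\mathcal U^*=P_x^*+P_x$. We conjugate all operators and states by $\mathcal U$ and by $b_x\mapsto-\operatorname{sgn}(g)(-1)^xb_x$, keep their names, and write $g$ for $|g|$. From now on $\eta_x=P_x^*+P_x$. Dropping a constant, we have
\begin{equation}\label{Rot}
H_\La=K+\omega_0\sum_xb_x^*b_x-\sum_x\Big(g\phi_x\eta_x+\frac{|U|}2\eta_x^2\Big)-W\sum_{\text{edges}}\eta_x\eta_y,
\qquad\phi_x=b_x+b_x^* .
\end{equation}
The conserved charge $\sum_x(n_x-1)$ has become $Q=\sum_{x\in\La}(-1)^x\eta_x$.

Let $\mathfrak F$ be the Fock space of spinless fermions $a_x$, $x\in\La$, and let $\mathfrak p$ be its parity operator. We realize the electron Fock space as the space of operators $\xi$ on $\mathfrak F$, with the Hilbert--Schmidt inner product, by setting
\[
c_{x\up}\xi=a_x\xi\mathfrak p,\qquad c_{x\down}\xi=\xi\mathfrak pa_x^* .
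\]
These operators satisfy the canonical anticommutation relations. An operator on $\mathfrak F$ is \emph{homogeneous} if it is even or odd in the $a_x,a_x^*$. For homogeneous $A,A'$ of the same parity, put
\[
\db{A,A'}\xi=A\xi A'^*,\qquad\db A=\db{A,A}.
\]
Inspection of the bilinears shows that the operators $\db{A,A'}$ with $A,A'$ supported in a set $S$ span the part of $\mathfrak A$ supported in $S$. Moreover $\db A^*=\db{A^*}$, $\|\db A\|=\|A\|^2$, and
\begin{equation}\label{Keta}
\ex^{-sK}=\db{\ex^{-sk}},\qquad k=-\sum_{x,y\in\La}t_{xy}a_x^*a_y,\qquad
\eta_x=\db{a_x^*}+\db{a_x}.
\end{equation}

Two features of this representation will be needed. First, the identity operator $\mathbf1$ on $\mathfrak F$ satisfies $\eta_x\mathbf1=a_x^*a_x+a_xa_x^*=\mathbf1$. Thus $\mathbf 1$ is the perfectly charge-ordered state. The orthogonal projection $\Pi$ onto it obeys
\begin{equation}\label{QPi}
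Q\Pi=\Pi Q=\kappa|\La|\,\Pi .
\end{equation}

Second, the antiunitary map $\xi\mapsto\xi^*$ induces an antilinear automorphism $\Theta$ of $\mathfrak A$ with $\Theta\db{A,A'}=\db{A',A}$. One checks on bilinears that $\Theta$ is given by
\begin{equation}\label{Theta}
c_{x\up}\mapsto\im c_{x\down},\qquad c_{x\down}\mapsto\im c_{x\up}.
\end{equation}
It fixes $P_x$ and hence $\mathcal U$. So it has the same form \eqref{Theta} in the original variables.

\subsection{Time-ordered expressions}

Fix $\La$ and $\beta<\infty$. A \emph{letter} $A(s)$ is a homogeneous operator $A$ on $\mathfrak F$ together with a time $s\in[0,\beta)$. A \emph{word} is a product of letters. Letters at different times commute, except that two odd letters anticommute. Letters at the same time are multiplied as operators. Linear combinations and integrals of words of equal parity are also called words. We define the linear map $\ev$ by
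\[
\ev\big(A_1(s_1)\cdots A_n(s_n)\big)=\ex^{-(\beta-s_1)k}A_1\ex^{-(s_1-s_2)k}\cdots A_n\ex^{-s_nk},
\qquad s_1>\dots>s_n .
\]

Let $\phi_x(s)$ be the Gaussian field of the free phonons, with expectation $\E$, and let $Z_{\rm ph}$ be their partition function; see Appendix \ref{App}. An \emph{expression} is a sum or integral of symbols $m\db{X,Y}$. Here $m$ is a polynomial in $\phi$, and $X,Y$ are words of equal parity. The symbol is linear in $X$ and antilinear in $Y$, and we write $\db X=\db{X,X}$. Expressions are multiplied by the rule
\[
m\db{X,Y}\cdot m'\db{X',Y'}=mm'\db{XX',YY'}.
\]
In the products formed below, letters from different factors have disjoint supports or almost surely different times. The signs from the two slots then cancel, and the product is commutative. An electron operator $O=\db{A,A'}$ placed at time $s$ is the expression $O(s)=\db{A(s),A'(s)}$.

Define two linear functionals on expressions by
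\begin{align*}
\cZ(m\db{X,Y})&=Z_{\rm ph}\,\E[m]\,\Tr\ev(X)\,\overline{\Tr\ev(Y)},\\
\cZ_+(m\db{X,Y})&=Z_{\rm ph}\,\E[m]\,2^{-|\La|}\Tr\big(\ev(X)\ev(Y)^*\big).
\end{align*}
Their electronic factors are the traces of $\db{\ev(X),\ev(Y)}$ and of $\Pi\db{\ev(X),\ev(Y)}$. Put
\[
\Phi=\int_0^\beta\Big[\sum_x\Big(g\phi_x(s)\eta_x(s)+\frac{|U|}2\eta_x^2(s)\Big)+W\sum_{\text{edges}}(\eta_x\eta_y)(s)\Big]ds .
\]
By \eqref{Rot}, \eqref{Keta} and the Dyson expansion, for $O_j\in\mathfrak A$ and $s_1>\dots>s_n$,
\begin{equation}\label{Dyson}
\cZ\big(\ex^\Phi O_1(s_1)\cdots O_n(s_n)\big)
=\Tr\big[\ex^{-(\beta-s_1)H_\La}O_1\ex^{-(s_1-s_2)H_\La}\cdots O_n\ex^{-s_nH_\La}\big].
\end{equation}
The same formula holds for $\cZ_+$, with $\Pi$ inserted at time $0$. All series converge absolutely, because Gaussian moments of order $n$ grow like $\sqrt{n!}$. By H\"older's inequality for Schatten norms, both traces are at most $Z_\beta\prod_j\|O_j\|$ in modulus.

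Let $\cC$ be the convex cone of sums and integrals, with nonnegative weights, of expressions $m\db X$ in which $m$ is a Wick monomial. We write $F\preceq G$ if $G-F\in\cC$.

\begin{Lemm}\label{Cone}
\begin{itemize}
\item[\rm(i)] $\cC$ is closed under products and contains $\Phi$. If $G_j\pm F_j\in\cC$ for all $j$ and both signs, then $\prod_jG_j\pm\prod_jF_j\in\cC$.
\item[\rm(ii)] For words $X_u$ of equal parity and a finite positive measure $\nu$,
\[
\Big\llbracket\int f(u)X_u\,d\nu\Big\rrbracket\preceq\int|f|^2d\nu\int\db{X_u}\,d\nu .
\]
In particular, $\db{X+Y}\preceq2\db X+2\db Y$.
\item[\rm(iii)] $0\le\cZ(F)\le4^{|\La|}\cZ_+(F)$ for all $F\in\cC$.
\end{itemize}
\end{Lemm}

\begin{proof}
(i) A product of Wick monomials is a nonnegative combination of Wick monomials, and $\db X\db Y=\db{XY}$. By \eqref{Keta}, $\Phi\in\cC$. For the last claim, write $G_j=G_j'+G_j''$ and $F_j=G_j'-G_j''$ with $G_j',G_j''\in\cC$, and expand.

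(ii) The difference of the two sides equals
$\frac12\iint\db{\overline{f(v)}X_u-\overline{f(u)}X_v}\,d\nu(u)\,d\nu(v)$.

(iii) We have $\E[m]\ge0$ for a Wick monomial, and $|\Tr T|^2\le2^{|\La|}\Tr(TT^*)$ for every operator $T$ on $\mathfrak F$.
\end{proof}

The following consequence is essentially Lieb's argument. It holds for $g=0$ as well.

\begin{Prop}\label{Finite}
The Hamiltonian \eqref{Ham} has a ground state with $(1+\kappa)|\La|$ electrons.
\end{Prop}

\begin{proof}
Lemma \ref{Cone} gives $Z_\beta=\cZ(\ex^\Phi)\le4^{|\La|}\Tr(\Pi\,\ex^{-\beta H_\La})$. Let $\beta\to\infty$ and use \eqref{QPi}.
\end{proof}

\section{Estimates in a space-time window}\label{Sec4}

\subsection{Windows}

Tile $\La$ by cubes $B$ of side $\ell$, called \emph{blocks}. Write $\beta=M\tau$ with $M$ an integer and $\tau\le1$. A \emph{window} $w=B\times I$ consists of a block and an interval $I=[s_w,s_w+\tau)$, where $s_w$ is a multiple of $\tau$. There are
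\[
N=M|\La|/|B|
\]
windows. Assign each edge in $\La$ to a block containing one of its endpoints. This splits $\Phi$ as $\sum_w\Phi_w$ with $\Phi_w\in\cC$.

Let $B^\circ$ be the set of sites of $B$ all of whose neighbours in $\Gamma$ lie in $B$. A set $S$ is \emph{admissible} for $B$ if it is connected in the hopping graph, and $S$ and all its neighbours lie in $B^\circ$.

A letter \emph{belongs} to $w$ if it occurs in $\Phi_w$, or if its time is in $I$ and its support is in $B$. A letter is \emph{foreign} to $w$ if its time is outside $I$ or its support misses $B^\circ$. A letter which belongs to one window is foreign to all the others. We write $X\equiv Y$ if $\ev(XZ)=\ev(YZ)$ for every word $Z$ made of letters foreign to $w$.

Suppose that we form a product over windows, in which the factor for $w$ uses only letters belonging to $w$. Replacing a term $\db X$ of one factor by $\db Y$, with $X\equiv Y$, does not change $\cZ$ or $\cZ_+$ of the product. Within a window we therefore identify such terms when using $\preceq$. We shall never multiply an identified term by another expression from the same window.

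Below, $C$ denotes constants which may depend on the model, on $\ell$, and on the local operators under consideration. They do not depend on $\La$, $\beta$, $\tau$ or the parameter $\ve$ introduced later. Constants $C_\tau$ may also depend on $\tau$.

We call an expression $\cR^0_w$ \emph{small} if
\[
\cR^0_w=\int\db{Y_u}\,d\nu(u),
\]
where $\nu\ge0$ has mass at most $C\tau^2$, and each $Y_u$ is a product of at most $C$ letters of norm at most one, with times in $I$ and supports in $B$.

\subsection{Phonon exchange dominates even local operators}

We write $a_x^\sharp$ and $a_x^\flat$ for either of $a_x,a_x^*$.

\begin{Lemm}\label{Gen}
Let $S$ be admissible. Every even operator on $\mathfrak F$ supported in $S$ is a linear combination of products of the operators
\begin{equation}\label{Gens}
a_x^\sharp a_x^\flat,\qquad[k,a_x^\sharp]\,a_x^\flat\qquad(x\in S).
\end{equation}
\end{Lemm}

\begin{proof}
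We have $[k,a_x]=\sum_zt_{xz}a_z$. If $y\in S$ is a neighbour of $x\in S$, then
\[
\big[a_y^*a_y,\,[k,a_x]a_x^\flat\big]=-t_{xy}\,a_ya_x^\flat .
\]
In the same way we obtain $a_y^*a_x^\flat$. So the algebra generated by \eqref{Gens} contains every product of two Majorana operators at equal or neighbouring sites of $S$. Multiplying these along paths in $S$ gives every product of two Majorana operators in $S$. Such products generate the even algebra.
\end{proof}

\begin{Lemm}\label{Dom}
Let $A$ be even and supported in an admissible set. There is a small $\cR_w^0$ such that
\[
\db{A(s_w)}\preceq C_\tau\,\ex^{\Phi_w}+\cR^0_w .
\]
\end{Lemm}

\begin{proof}
By Lemmas \ref{Gen} and \ref{Cone}(ii), we may assume that $A=O_n\cdots O_1$, with each $O_j$ one of the operators \eqref{Gens} at a site $x_j$. The case $n=0$ is clear, since $1\preceq\ex^{\Phi_w}$.

\emph{Step 1: moving a letter.} Let $A'$ be homogeneous and supported in $B^\circ$, and let $s<s'$. Suppose that no letter of the word $Z$ has both a time in $(s,s']$ and a support meeting $B^\circ$. Then
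\begin{equation}\label{Move}
\ev(A'(s')Z)-\ev(A'(s)Z)=\int_s^{s'}\ev\big([k,A'](u)Z\big)\,du .
\end{equation}
Indeed, the integrand is the derivative of $u\mapsto\ev(A'(u)Z)$ between the times of $Z$. This function is continuous at those times, because operators with disjoint supports commute or anticommute exactly as letters do.

\emph{Step 2: a word which imitates $A$.} Divide $I$ into $3n$ intervals of length $h=\tau/(3n)$. Assign to $O_j$ the $j$-th group of three consecutive intervals, $J_1<J_2<J_3$. Write $a^\sharp_x(J)$ for the average of $a_x^\sharp(s)$ over $s\in J$, and define, with $x=x_j$,
\[
X_j=\begin{cases}
a_x^\sharp(J_2)\,a_x^\flat(J_1)&\text{if }O_j=a_x^\sharp a_x^\flat,\\[2pt]
h^{-1}\big(a_x^\sharp(J_3)-a_x^\sharp(J_2)\big)\,a_x^\flat(J_1)&\text{if }O_j=[k,a_x^\sharp]a_x^\flat .
\end{cases}
\]
Let $X=X_n\cdots X_1$. By \eqref{Move}, each difference quotient may be replaced by an average of $[k,a_x^\sharp](u)$ against a probability density on $J_2\cup J_3$. Hence $X$ is equivalent to a probability average of words with $2n$ letters. These letters are supported in $B^\circ$, and their product in the order of their times is $A$.

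Now move the letters to the time $s_w$ one by one, starting with the earliest. Each move produces an integral \eqref{Move} over an interval of length at most $\tau$. We obtain
\[
A(s_w)\equiv X+R,
\]
where $R$ is an integral, against a complex measure of total variation at most $C\tau$, of products of at most $2n$ letters of norm at most one supported in $B$. By Lemma \ref{Cone}(ii),
\[
\db{A(s_w)}\preceq2\db X+\cR^0_w
\]
with $\cR_w^0$ small.

\emph{Step 3: $X$ is produced by phonon exchange.} By construction,
\[
X=\int_{I^{2n}}f(\mathbf s)\prod_{j=1}^na^\sharp_{x_j}(s_{2j})\,a^\flat_{x_j}(s_{2j-1})\,d\mathbf s,
\qquad|f|\le C_\tau .
\]
Lemma \ref{Cone}(ii) and \eqref{Keta} give
\[
\db X\preceq C_\tau\,\mathcal J^n,\qquad\mathcal J=\sum_{x\in B}\iint_{I^2}\eta_x(s)\eta_x(s')\,ds\,ds' .
\]
On the other hand, keep only the term of order $2n$ in the electron--phonon part of $\ex^{\Phi_w}$, and in it only the Wick monomial of degree zero. With $D$ the covariance \eqref{Cov}, this gives
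\[
\ex^{\Phi_w}\succeq\frac1{n!}\Big(\frac{g^2}2\sum_{x\in B}\iint_{I^2}D(s-s')\eta_x(s)\eta_x(s')\,ds\,ds'\Big)^n
\succeq\frac{(g^2\ex^{-\omega_0}/2)^n}{n!}\,\mathcal J^n .
\]
Since $g\ne0$ and $\omega_0<\infty$, the lemma follows.
\end{proof}

\subsection{Positivity of the perturbed weights}

Consider a self-adjoint operator $V=V^+-V^-$. We assume that $V^+$ and $V^-$ are finite sums of operators $\db A$, with $A$ homogeneous and supported in a fixed admissible set, and that \emph{each $A$ occurring in $V^-$ is even}. We place a translate of $V$ in every block, and denote by $V_w$ and $V_w^\pm$ the translates in the block of $w$ at the time $s_w$.

By Lemma \ref{Dom}, $V_w^-\preceq C_\tau\ex^{\Phi_w}+\cR^0_w$ with $\cR_w^0$ small. For $\ve>0$ define
\[
\cR_w=\cR_w^0+\Phi_wV_w^-,\qquad
F_w=\ex^{\Phi_w}(1+\ve V_w),\qquad
G_w=\ex^{\Phi_w}(1+\ve V_w+2\ve\cR_w).
\]

\begin{Prop}\label{Pos}
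If $\ve C_\tau\le1$, then $G_w\pm F_w\in\cC$. Consequently
\[
\cZ\Big(\prod_wF_w\Big)\le\cZ\Big(\prod_wG_w\Big)\le4^{|\La|}\,\cZ_+\Big(\prod_wG_w\Big).
\]
\end{Prop}

\begin{proof}
Clearly $G_w-F_w=2\ve\ex^{\Phi_w}\cR_w\in\cC$. Comparison of power series gives $\ex^{\Phi_w}-1\preceq\Phi_w\ex^{\Phi_w}$. Therefore
\[
\ex^{\Phi_w}V_w^-=V_w^-+(\ex^{\Phi_w}-1)V_w^-\preceq C_\tau\ex^{\Phi_w}+\ex^{\Phi_w}\cR_w .
\]
It follows that
\[
\tfrac12(G_w+F_w)\succeq(1-\ve C_\tau)\ex^{\Phi_w}+\ve\ex^{\Phi_w}V_w^+\succeq0 .
\]
The two inequalities now follow from Lemma \ref{Cone}(i) and (iii).
\end{proof}

\subsection{Estimates of the error terms}

For a block $B$, put $q_B=|B|^{-1}\sum_{x\in B}(-1)^x\eta_x-\kappa$.

\begin{Lemm}\label{Err}
Let $\ve\le1$ and $\ve\|V\|\le1/2$.
\begin{itemize}
\item[\rm(i)] We have $\cZ\big(\prod_w\ex^{\Phi_w}(1+2\ve\cR_w)\big)\le Z_\beta\,\ex^{C\ve\tau N}$.
\item[\rm(ii)] Suppose that $V$ is a function of the commuting operators $\eta_x$, and that $V\le c+\mu q_B$ for real numbers $c,\mu$. Then
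\[
\cZ_+\Big(\prod_wG_w\Big)\le Z_\beta\,\ex^{\ve(c+C'\tau)N},
\]
where $C'$ may depend, in addition, on $c$, $\mu$ and the product $\ve M$.
\end{itemize}
\end{Lemm}

\begin{proof}
We prove (ii). Note that $\prod_w\ex^{\Phi_w}=\ex^\Phi$. Expand the remaining product, choosing in each window either $1+\ve V_w$ or $2\ve\cR_w$.

The field $\phi$ occurs linearly in $\cR_w$. By \eqref{Shift}, each such factor $\phi_x(s)$ may be replaced by
\[
\phi'_x(s)+g\int_0^\beta D(s-s')\eta_x(s')\,ds',
\]
where $\phi'$ is an independent copy of $\phi$. The second term is an insertion of bounded operators of total norm at most $2g/\omega_0$. Every term of the expansion is now a moment of $\phi'$, which is nonnegative, times a trace as in \eqref{Dyson}.

At each of the $M$ times $s_w$, insert the identity
\[
1=\ex^{\ve\mu(Q-\kappa|\La|)/|B|}\prod_B\ex^{-\ve\mu q_B}.
\]
The first factor commutes with $H_\La$, with $V$ and with all $\eta_x$. By \eqref{QPi} it acts as the identity on the range of $\Pi$. Move these $M$ factors to time $0$, where they disappear. In doing so we conjugate the operators coming from the $\cR_w$ by $\ex^{aQ}$ with $|a|\le\ve M|\mu|/|B|$. For an operator supported in a block, this increases the norm by a factor of at most $\ex^{2\ve M|\mu|}$. Each term of $\cR_w$ contains at most $C$ such operators.

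A window in which $1+\ve V_w$ was chosen now carries an operator of norm
\[
\|(1+\ve V)\ex^{-\ve\mu q_B}\|\le\ex^{\ve c}.
\]
H\"older's inequality therefore gives
\[
\cZ_+\Big(\prod_wG_w\Big)\le Z_\beta\,\ex^{\ve cN}\,
\E\prod_w\Big[1+C'\ve\Big(\tau+\sum_{x\in B}\int_I\phi'_x(s)\,ds\Big)\Big].
\]
Since all moments of $\phi'$ are nonnegative, the expectation increases if each bracket $1+y$ is replaced by $\ex^y$. By \eqref{Cov}, it is then equal to
\[
\exp\big(C'\ve\tau N+(C'\ve)^2|\La|\beta/\omega_0\big).
\]
As $|\La|\beta=|B|\tau N$ and $\ve\le1$, this proves (ii).

The proof of (i) is the same, with the first choice in each window equal to $1$ and with $c=\mu=0$. Nothing has to be moved, so $\Pi$ is not needed and the constant does not depend on $\ve M$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Sec5}

Let $p$ be the period of the state. We take $\ell$ to be a multiple of $p$, so that the translates of $V$ in all blocks have the same expectation.

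By (A.1) and periodicity, there is an $r_0$ such that any two sites in equal or adjacent cells are joined by a path staying within $r_0$ cells of them. Hence there is a multiple $r$ of $p$, independent of $\ell$, such that the concentric cube $B'\subset B$ of side $\ell-2r$ is contained in an admissible set.

\subsection{The variational lower bound}

Assume that $\ve\|V\|\le1/2$, and put $L=\sum_B\log(1+\ve V_B)$, where $V_B$ is the translate of $V$ in $B$. The Golden--Thompson inequality for Schatten norms \cite[Chapter 8]{Simon} states that
\[
\|\ex^{-\tau H_\La+L}\|_M\le\|\ex^{-\tau H_\La/2}\ex^L\ex^{-\tau H_\La/2}\|_M .
\]
With \eqref{Dyson}, it gives
\[
\cZ\Big(\prod_wF_w\Big)=\Tr\big(\ex^{-\tau H_\La}\ex^L\big)^M\ge\Tr\ex^{-\beta H_\La+ML}.
\]
Use $\rho_\La$ as a trial state in the Gibbs variational principle. By \eqref{Eq} and $\log(1+y)\ge y-y^2$ for $|y|\le1/2$,
\begin{equation}\label{Low}
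\log\cZ\Big(\prod_wF_w\Big)\ge\log Z_\beta+N\big(\ve\av V-\ve^2\|V\|^2\big)-C_0|\La|-o(|\La|).
\end{equation}
For an equilibrium state at finite $\beta$, this holds with $C_0=0$.

For a ground state, we regard $\beta=M\tau\ge1$ as an auxiliary parameter. Then \eqref{Low} holds with a constant $C_0$ depending only on the model. Indeed, the variational principle first gives \eqref{Low} with $-\beta f_\infty(\La)$ in place of $\log Z_\beta-C_0|\La|$, and
\[
Z_\beta\le Z_1\ex^{f_\infty(\La)}\ex^{-\beta f_\infty(\La)}\le\ex^{C_0|\La|}\ex^{-\beta f_\infty(\La)}.
\]
The last step uses $H_\La\ge\frac12\omega_0\sum_xb_x^*b_x-C|\La|$ and $f_\infty(\La)\le C|\La|$.

\subsection{Proof of (i) and (ii)}

We first show that
\begin{equation}\label{RP}
\operatorname{Re}\av{\db A}\ge0\qquad\text{for every even local }A .
\end{equation}
For large $\ell$ we may assume, after a translation, that $A$ is supported in $B'$. Take $V^+=0$ and $V^-=\db A+\db{A^*}$. Then
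\[
0\preceq G_w\preceq\ex^{\Phi_w}(1+2\ve\cR_w)
\]
for small $\ve$. Combine \eqref{Low}, Proposition \ref{Pos}, Lemma \ref{Cone} and Lemma \ref{Err}(i). Dividing by $\ve N$ and letting $|\La|\to\infty$, we get
\[
\av V\le C\tau+\ve\|V\|^2+\frac{C_0|B|}{\ve M}.
\]
At finite $\beta$ we have $C_0=0$; let $\ve\to0$ and then $\tau=\beta/M\to0$. For a ground state, let $M\to\infty$, then $\ve\to0$, then $\tau\to0$. In both cases $\av V\le0$, which is \eqref{RP}.

The product $(\eta_x)_\La(\eta_y)_\La$ of spatial averages is a nonnegative combination of operators $\db A$ with $A$ even. So \eqref{RP} and \eqref{Pure} give (ii).

Next, let $A$ be any homogeneous local operator, and put $z=\av{\db A}$. For even $n$, the operator $(\db A_\La)^n$ is again a nonnegative combination of operators $\db{A'}$ with $A'$ even. By \eqref{Pure} its expectation tends to $z^n$. Hence $\operatorname{Re}z^n\ge0$ for all even $n$. This forces $z^2\ge0$, so $z$ is real.

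The sesquilinear form $\av{\db{A,A'}}$ on the operators of a given parity is thus real on the diagonal, and therefore Hermitian. In other words,
\begin{equation}\label{TR}
\av{\Theta O}=\overline{\av O}\qquad(O\in\mathfrak A).
\end{equation}

We return to the original variables. Let $\gamma_\theta$ be the one-parameter group of automorphisms generated by the electron number, or by the first or second component of the total spin. By \eqref{Theta}, $\Theta$ fixes these three generators. Since it is antilinear, $\gamma_\theta\Theta=\Theta\gamma_{-\theta}$. The state $\av{\gamma_\theta(\cdot)}$ is also a pure equilibrium state, so it satisfies \eqref{TR}. Therefore
\[
\overline{\av{\gamma_\theta O}}=\av{\gamma_\theta\Theta O}=\av{\Theta\gamma_{-\theta}O}=\overline{\av{\gamma_{-\theta}O}} .
\]
Thus the state is invariant under every $\gamma_{2\theta}$, and these three groups generate $\mathrm U(2)$. Time reversal is $\Theta$ composed with a spin rotation, so \eqref{TR} completes the proof of (i).

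\subsection{Proof of (iii)}

We use the rotated variables again.

\begin{Lemm}\label{Index}
Let $V$ be the sum of a real even function of $(\eta_x)_{x\in B'}$ and a linear combination of these $\eta_x$ with nonnegative coefficients. If $V\le c+\mu q_B$ for some real $c,\mu$, then $\av V\le c$ in every ground state of period $p$.
\end{Lemm}

\begin{proof}
The $\eta_x$ commute and have eigenvalues in $\{-1,0,1\}$. An even function of them is thus a real combination of monomials of even degree. By \eqref{Keta}, each such monomial is a sum of operators $\db A$ with $A$ even. We put the linear part into $V^+$. Then $V$ has the form required in Proposition \ref{Pos}.

Fix $\lambda>0$ and take $\ve=\lambda/M$. For large $M$, \eqref{Low}, Proposition \ref{Pos} and Lemma \ref{Err}(ii) give, as $|\La|\to\infty$,
\[
\av V\le c+C'\tau+\ve\|V\|^2+\frac{(C_0+\log4)|B|}\lambda ,
\]
where $C'$ depends on $\lambda$ but not on $M$ or $\tau$. Let $M\to\infty$, then $\tau\to0$, then $\lambda\to\infty$.
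\end{proof}

Put $u=\varrho-1$, and let $\bar Q$ be the average of $(-1)^x\eta_x$ over $B'$. Then
\begin{equation}\label{Bdry}
\|\bar Q-\kappa-q_B\|=O(1/\ell).
\end{equation}
By \eqref{Pure}, $\bar Q$ converges to $u$ in probability as $\ell\to\infty$.

\emph{Lower bound on $|u|$.} Take $V=-|\bar Q|$. By \eqref{Bdry},
\[
V\le-\bar Q\le-\kappa-q_B+O(1/\ell).
\]
Lemma \ref{Index} gives $\av{|\bar Q|}\ge\kappa-O(1/\ell)$. Hence $|u|\ge\kappa$. In particular, if $u=0$ then $\kappa=0$, and (iii) holds.

\emph{Upper bound and signs.} Suppose that $u\ne0$, and that $v=\av{\eta_x}>0$ for some site $x$. Let $\bar\eta$ be the average of $\eta_y$ over the sites $y\in B'$ which are translates of $x$ by $p\Z^d$. Put $\mu=v/u$ and
\[
V=\bar\eta-\max\{1,|\mu|\}\cdot\operatorname{dist}\big((\bar Q,\bar\eta),\{(u,v),(-u,-v)\}\big),
\]
where the distance in $\mathbb R^2$ is the $\ell^1$ distance. The second term is an even function of the $\eta_y$.

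The linear function $(u',v')\mapsto v'-\mu u'$ vanishes at $\pm(u,v)$ and has Lipschitz constant $\max\{1,|\mu|\}$. Hence
\[
V\le\mu\bar Q\le\mu\kappa+\mu q_B+O(1/\ell).
\]
By \eqref{Pure}, $\av V\to v$ as $\ell\to\infty$. Lemma \ref{Index} now gives $v\le v\kappa/u$, that is, $0<u\le\kappa$.

If instead $\av{\eta_x}<0$ for some $x$, we apply this to the image of the state under \eqref{PH} and obtain $-\kappa\le u<0$.

Since $u\ne0$ is the mean of $(-1)^x\av{\eta_x}$, some $\av{\eta_x}$ is nonzero. We conclude that $|u|=\kappa$, and that every nonzero $\av{\eta_x}$ has the sign of $u$. Finally, $\Delta$ has the sign of $u$, and $|\Delta|$ is the mean of $|\av{\eta_x}|$, which is at least $|u|=\kappa$. This proves (iii). \qed

\appendix
\section{The free phonon field}\label{App}

The time-ordered thermal correlations of $\phi_x=b_x+b_x^*$ for the Hamiltonian $\omega_0\sum_xb_x^*b_x$ are the moments of a centred Gaussian field. Its covariance is $\E[\phi_x(s)\phi_y(s')]=\delta_{xy}D(s-s')$, where, for $|s|\le\beta$,
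\begin{equation}\label{Cov}
D(s)=\frac{\ex^{-\omega_0|s|}+\ex^{-\omega_0(\beta-|s|)}}{1-\ex^{-\beta\omega_0}}\ge\ex^{-\omega_0|s|},
\qquad\int_0^\beta D(s)\,ds=\frac2{\omega_0}.
\end{equation}

Wick's theorem \cite{Janson} expands an ordinary monomial, or a product of Wick monomials, as a sum over partial pairings. Each term is a Wick monomial multiplied by covariances. Since $D\ge0$, all coefficients are nonnegative, and so are all moments.

For a polynomial $m$ and a bounded function $j$, translation of the Gaussian measure gives
\begin{equation}\label{Shift}
\E\big[m(\phi)\,\ex^{(\phi,j)}\big]=\E\big[\ex^{(\phi,j)}\big]\,\E\big[m(\phi'+Dj)\big].
\end{equation}
Here $(\phi,j)=\sum_x\int_0^\beta\phi_x(s)j_x(s)\,ds$, $(Dj)_x(s)=\int_0^\beta D(s-s')j_x(s')\,ds'$, and $\phi'$ is an independent copy of $\phi$. This is an identity of power series in $j$. It therefore remains valid when $j_x(s)$ is replaced by the commuting expressions $g\eta_x(s)$.

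\end{document}
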